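\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Question}{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\fm}{\mathfrak m}
\newcommand{\lam}{\lambda_\infty}

\begin{document}

\title[A finite-level Frobenius bound]
{A finite-level Frobenius bound for local cohomology in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K. Shimomoto bounded the normalized length of the image of certain local cohomology modules in the local cohomology of a semi-perfect algebra. We obtain his bound by comparing the dimensions of two vector spaces after adjoining a single layer of $p$-th roots. Nothing about normalized length is needed beyond its definition. The same comparison leads to a short, self-contained proof of his almost vanishing theorem.
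\end{abstract}

\maketitle

\section{Introduction}

This paper gives short proofs of the two main theorems of Shimomoto \cite{Sh} on the Frobenius action on local cohomology in mixed characteristic. Those theorems arose from the Direct Summand Conjecture, since proved by Andr\'e \cite{An}. Heitmann \cite{He} had settled it in dimension three by an almost vanishing theorem for local cohomology, and Shimomoto studied such vanishing by means of Faltings' normalized length $\lam$ (see \cite{Fa}).

Let $(R,\fm)$ be a complete unramified regular local ring of dimension $d$ and mixed characteristic $p$, with perfect residue field. Let $R_e$ be obtained by adjoining $p^e$-th roots of a regular system of parameters, let $R_\infty=\bigcup_e R_e$, and let $R^+$ be the absolute integral closure of $R$. The starting point of \cite{Sh} is the following problem.

\begin{Question}
For a module-finite extension domain $S$ of $R$ and $i<d$, does the image of $H^i_\fm(S)\otimes_R R_\infty$ in $H^i_\fm(R^+)$ have normalized length zero?
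\end{Question}

The main result \cite[Theorem 3.6]{Sh} is a partial answer, valid with any semi-perfect algebra $T$ in place of $R^+$. Suppose that $S$ is module-finite over $R_n$ and contains $\pi=p^{1/p}$, that $H^{k-1}_\fm(S)=0$, and that $H^k_\fm(S)$ has finite length, where $0<k<d$. Let $L\subset H^k_\fm(S)$ be the kernel of $\pi$. The theorem says that
\[
\lam\bigl(\mathrm{Im}(L\otimes_{R_n}R_\infty\to H^k_\fm(T))\bigr)
\le \frac{\ell(L)}{p^{d(n+1)-1}},
\]
and hence that $H^k_\fm(S)\otimes_{R_n}R_\infty\to H^k_\fm(T)$ is not injective unless $H^k_\fm(S)=0$. The second main result \cite[Theorem 3.4]{Sh} deduces the almost vanishing of $H^k_\fm(T)$ from a finiteness condition. Bhatt \cite{Bh} has since answered the Question by showing that $H^i_\fm(R^+)=0$ for $i<d$. That deep result concerns the particular algebra $R^+$, and we do not use it.

The proof of the displayed bound in \cite{Sh} takes place over $R_\infty$. It rests on the Frobenius pull-back formula \cite[Theorem 2.12]{Sh}, which is proved in turn for finitely presented, finitely generated and arbitrary modules, after the basic theory of $\lam$ has been set up. Later accounts of that theory are \cite[\S14.5]{GR} and \cite[\S2.2]{CLMST}. We observe that the bound is already visible over $R_{n+1}$: Frobenius carries the $R_{n+1}$-span of the image of $H^{k-1}_\fm(S/\pi S)$ injectively into the image of $H^{k-1}_\fm(S/pS)$, which has length at most $p\,\ell(L)$. No pull-back formula, additivity theorem or passage to a limit is required. The argument also shows that injectivity fails already over $R_{n+1}$.

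The underlying idea, that Frobenius gains a factor $p^d$ while passing from $\pi$ to $p$ loses only a factor $p$, is taken from \cite{Sh}, which builds on \cite{Fa}. Our Lemma~\ref{count} is a variant of the length computation in the finitely presented case of the pull-back formula. What we add is that this elementary count suffices. For the second theorem we also need Lemma~\ref{limit} and Proposition~\ref{three}. These are known (see \cite[Lemmas 2.3 and 3.3, Theorem 2.12, Proposition 2.15]{Sh}; the first inequality of the proposition is due to Gabber and Ramero \cite{GR}), but we prove them directly, again without additivity. Our use of the filtration of $T/pT$ there parallels an argument of Ishiro and Shimomoto \cite{IS} for valuation rings.

Section 2 contains the length estimates and Section 3 the two theorems. The main one is Theorem~\ref{main}. From Section 2 it uses only Lemma~\ref{count} and Definition~\ref{def}; the rest of that section serves Theorem~\ref{vanishing}.

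\section{Normalized length}

Let $V$ be a complete discrete valuation ring of characteristic zero with maximal ideal $pV$ and perfect residue field $\kappa$. Put $R=V[[x_2,\dots,x_d]]$, $x_1=p$ and $\fm=(x_1,\dots,x_d)$. Choose compatible $p$-power roots of the $x_i$ and set
\[
R_e=R[x_1^{1/p^e},\dots,x_d^{1/p^e}],\qquad R_\infty=\bigcup_{e\ge0}R_e.
\]
Each $(R_e,\fm_e)$ is a regular local ring with residue field $\kappa$ and regular system of parameters $x_1^{1/p^e},\dots,x_d^{1/p^e}$. The length $\ell(W)$ of an $R_e$-module $W$ is therefore also its length over $V$. For $j\ge e$, monomials give a basis of $R_j$ over $R_e$ with $p^{d(j-e)}$ elements, so
\begin{equation}\label{rank}
\ell(W\otimes_{R_e}R_j)=p^{d(j-e)}\ell(W).
\end{equation}
We write $R_eX$ for the $R_e$-span of a subset $X$ of an $R_\infty$-module. An additive map $F$ of $R_\infty$-modules is \emph{$p$-linear} if $F(am)=a^pF(m)$ for all $a\in R_\infty$ and all $m$.

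\begin{Lemma}\label{count}
Let $F:M\to N$ be an injective $p$-linear map of $R_\infty$-modules killed by $p$. Then for every $X\subset M$ and $e\ge0$,
\[
\ell(R_{e+1}X)\le\ell(R_eF(X)).
\]
\end{Lemma}

\begin{proof}
The ring $R_{e+1}$ is generated over $R_e$ by $p$-th roots of elements of $R_e$, so $a^p\in R_e+pR_{e+1}$ for all $a\in R_{e+1}$. Thus $F$ maps $R_{e+1}X$ into $R_eF(X)$. Both lengths are dimensions over $\kappa$. Finally, $F$ preserves linear independence, because it is injective and $\sum c_iF(m_i)=F(\sum c_i^{1/p}m_i)$ for $c_i\in\kappa$.
\end{proof}

In the rest of this section all modules are \emph{$\fm$-torsion}: each element is killed by a power of $\fm$.

\begin{Definition}\label{def}
The \emph{normalized length} of a finitely generated $R_\infty$-module $M$ is
\[
\lam(M)=\inf\ p^{-de}\ell(W),
\]
taken over all $e$ and all finite length $R_e$-modules $W$ such that $W\otimes_{R_e}R_\infty$ maps onto $M$. For general $M$, one takes the supremum of $\lam$ over the finitely generated submodules.
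\end{Definition}

The modules $W\otimes_{R_e}R_\infty$ are exactly the finitely presented $\fm$-torsion modules, so this is the definition in \cite[Definition 2.1]{Sh}. For a finite subset $X$ of an $R_\infty$-module, put $\mu_e(X)=p^{-de}\ell(R_eX)$.

\begin{Lemma}\label{limit}
The sequence $\mu_e(X)$ is non-increasing, with limit $\lam(R_\infty X)$.
\end{Lemma}

\begin{proof}
Suppose that $W\otimes_{R_e}R_\infty$ maps onto $R_\infty X$. For large $j$ the image of $W\otimes_{R_e}R_j$ contains $X$, so $\mu_j(X)\le p^{-de}\ell(W)$ by \eqref{rank}. Hence $\limsup_j\mu_j(X)\le\lam(R_\infty X)$. The choice $W=R_eX$ shows both that $\mu_j(X)\le\mu_e(X)$ for all $j\ge e$ and that $\lam(R_\infty X)\le\mu_e(X)$.
\end{proof}

If $X'\subset R_\infty X$ is finite, then $R_eX'\subset R_eX$ for large $e$. So the two clauses of Definition~\ref{def} agree, and $\lam(M)=\sup_X\lim_e\mu_e(X)$, where $X$ runs over the finite subsets of $M$.

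Fix a valuation $v$ on $R_\infty$ extending the $\fm$-adic order on $R$. It is non-negative, since $R_\infty$ is integral over $R$.

\begin{Definition}
An $R_\infty$-module $M$ has \emph{almost finite length} if $\lam(bM)<\infty$ for elements $b\in R_\infty$ with $v(b)$ arbitrarily small. It is \emph{$v$-almost zero} if each of its elements is killed by elements $b\in R_\infty$ with $v(b)$ arbitrarily small.
\end{Definition}

\begin{Proposition}\label{three}
Let $a,b\in R_\infty$.
\begin{enumerate}
\item If $M'\xrightarrow{f}M\xrightarrow{g}M''$ is an exact sequence of $R_\infty$-modules, then $\lam(abM)\le\lam(aM')+\lam(bM'')$.
\item If $F:M\to N$ is as in Lemma~\ref{count}, then $\lam(aM)\le p^{-d}\lam(a^pN)$.
\item If $\lam(M)=0$, then $M$ is $v$-almost zero.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Let $X\subset bM$ be finite, fix $e$, and put $W=R_eX$. Choose a finite set $X'\subset M'$ with $R_ef(X')=W\cap\ker g$. For $j\ge e$, the rule $g(w)\otimes c\mapsto acw$ defines a surjection
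\[
g(W)\otimes_{R_e}R_j\longrightarrow R_j(aX)/R_jf(aX').
\]
By \eqref{rank}, $\mu_j(aX)\le\mu_j(aX')+\mu_e(g(X))$. Letting $j\to\infty$ gives $\lam(R_\infty aX)\le\lam(aM')+\mu_e(g(X))$. Now let $e\to\infty$ and note that $g(X)\subset bM''$.

(2) We have $F(aM)\subset a^pN$, and Lemma~\ref{count} gives $\mu_{e+1}(X)\le p^{-d}\mu_e(F(X))$.

(3) Put $q=p^e$ and $y_i=x_i^{1/q}$, so that $v(y_i)=1/q$. We first check that every $z\in\fm_e^t\setminus\fm_e^{t+1}$ has $v(z)=t/q$. Write $z=h(y)+z'$, where $z'\in\fm_e^{t+1}$ and $h$ is a form of degree $t$ over $V$ that is non-zero modulo $p$. Then $h(y)^q=\tilde h(x)+p\,u(y)$, where $\tilde h$ is $h$ with its coefficients raised to the $q$-th power, and $u$ is a form of degree $tq$ over $V$. The first summand has value $t$ and the second has value at least $t+1$. Hence $v(h(y))=t/q<v(z')$, as required.

Now suppose that $v\ge\epsilon>0$ on the annihilator of some $m\in M$. Then $\mathrm{Ann}_{R_e}(m)\subset\fm_e^t$ for $t=\lceil\epsilon q\rceil$, so
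\[
\ell(R_em)\ge\ell(R_e/\fm_e^t)=\binom{t+d-1}{d}\ge\frac{(\epsilon q)^d}{d!}.
\]
This holds for all $e$, whence $\lam(M)\ge\epsilon^d/d!>0$.
\end{proof}

\section{Applications to local cohomology modules}

\begin{Definition}
A \emph{semi-perfect algebra} is an integrally closed domain $T\supset R_\infty$ such that Frobenius is surjective on $T/pT$. It is semi-perfect \emph{over} an $R_n$-algebra $S$ if it contains $S$ as an $R_n$-subalgebra.
\end{Definition}

Fix such a $T$, an element $\pi\in T$ with $\pi^p=p$, and an integer $k$ with $0<k<d$. In particular $d\ge2$. Write $M[\pi]$ for the kernel of $\pi$ on a module $M$. For an $R$-subalgebra $A\subset T$ containing $\pi$, set
\[
P(A)=H^{k-1}_\fm(A/\pi A),\qquad Q(A)=H^{k-1}_\fm(A/pA).
\]
Since $A$ is a domain, multiplication by $\pi$ gives the short exact sequences $0\to A\to A\to A/\pi A\to0$ and $0\to A/\pi^tA\to A/\pi^{t+1}A\to A/\pi A\to0$. These yield exact sequences, natural in $A$:
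\begin{gather}
H^{k-1}_\fm(A)\longrightarrow P(A)\xrightarrow{\ \delta\ }H^k_\fm(A)[\pi]\longrightarrow0,\label{delta}\\
H^{k-1}_\fm(A/\pi^tA)\longrightarrow H^{k-1}_\fm(A/\pi^{t+1}A)\longrightarrow P(A)\qquad(t\ge1).\label{filt}
\end{gather}
The ring homomorphism $A/\pi A\to A/pA$, $a\mapsto a^p$, induces a map of \v Cech complexes on $x_1,\dots,x_d$, because inverting $x_i^p$ is the same as inverting $x_i$. We obtain an additive map $F:P(A)\to Q(A)$, natural in $A$, with $F(a\eta)=a^pF(\eta)$ for $a\in A$.

\begin{Lemma}[{cf.\ \cite[Lemma 3.2]{Sh}}]\label{bij}
The map $F:P(T)\to Q(T)$ is bijective.
\end{Lemma}

\begin{proof}
If $a^p\in pT$, then $(a/\pi)^p\in T$, so $a\in\pi T$ because $T$ is integrally closed. Thus the surjection $T/\pi T\to T/pT$, $a\mapsto a^p$, is an isomorphism, and so is the induced map of \v Cech complexes.
\end{proof}

The next statement contains \cite[Theorem 3.4]{Sh}, where the hypothesis in degree $k-1$ is the stronger condition $\lam(H^{k-1}_\fm(T))=0$.

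\begin{Theorem}\label{vanishing}
Let $T$ be a semi-perfect algebra and let $0<k<d$. If $H^{k-1}_\fm(T)$ and $H^k_\fm(T)$ have almost finite length, then $H^k_\fm(T)$ is $v$-almost zero.
\end{Theorem}

\begin{proof}
Take $\pi=p^{1/p}\in R_1$, and write $P=P(T)$ and $Q=Q(T)$. By \eqref{delta} and Proposition~\ref{three}(1), there are $r\in R_\infty$ of arbitrarily small value with $\lam(rP)<\infty$. The same inequality, applied to \eqref{filt} for $t=1,\dots,p-1$, gives $\lam(r^pQ)\le p\,\lam(rP)$. By Lemma~\ref{bij} and Proposition~\ref{three}(2),
\[
\lam(rP)\le p^{-d}\lam(r^pQ)\le p^{1-d}\lam(rP).
\]
Hence $\lam(rP)=0$, and $rP$ is $v$-almost zero by Proposition~\ref{three}(3). As $v(r)$ is arbitrarily small, $P$ is $v$-almost zero, and so is its quotient $H^k_\fm(T)[\pi]$.

Any $\eta\in H^k_\fm(T)$ is killed by some $\pi^t$ with $t\ge1$. Then $\pi^{t-1}\eta\in H^k_\fm(T)[\pi]$, so $\pi^{t-1}$ kills $b\eta$ for elements $b$ of arbitrarily small value. Induction on $t$ finishes the proof.
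\end{proof}

We come to the main theorem, which is \cite[Theorem 3.6]{Sh} together with a refinement over $R_{n+1}$.

\begin{Theorem}\label{main}
Let $R_n\subset S$ be a module-finite extension of domains, let $\pi\in S$ satisfy $\pi^p=p$, and let $T$ be semi-perfect over $S$. Let $0<k<d$, and assume that $H^{k-1}_\fm(S)=0$ and $\ell(H^k_\fm(S))<\infty$. Put $L=H^k_\fm(S)[\pi]$. Let
\[
\phi:H^k_\fm(S)\to H^k_\fm(T),\qquad
\Phi:H^k_\fm(S)\otimes_{R_n}R_\infty\to H^k_\fm(T)
\]
be the natural maps, and let $\Phi_\pi$ be the restriction of $\Phi$ to $L\otimes_{R_n}R_\infty$. Then
\[
\ell(R_{n+1}\phi(L))\le p\,\ell(L)
\qquad\text{and}\qquad
\lam(\mathrm{Im}\,\Phi_\pi)\le\frac{\ell(L)}{p^{d(n+1)-1}}.
\]
If $H^k_\fm(S)\ne0$, then $\Phi$ is not injective, even on $H^k_\fm(S)\otimes_{R_n}R_{n+1}$.
\end{Theorem}

\begin{proof}
By \eqref{delta}, the map $\delta:P(S)\to L$ is an isomorphism. Hence \eqref{filt}, for $t=1,\dots,p-1$, gives $\ell(Q(S))\le p\,\ell(L)$.

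Let $X$ be the image of $P(S)$ in $P(T)$, and put $W=R_{n+1}\phi(L)$. By naturality, $\delta$ maps $R_{n+1}X$ onto $W$, and $F$ maps $X$ into the image of $Q(S)$ in $Q(T)$, which is an $R_n$-module. Lemmas \ref{bij} and \ref{count} now give
\[
\ell(W)\le\ell(R_{n+1}X)\le\ell(R_nF(X))\le\ell(Q(S))\le p\,\ell(L).
\]
This is the first inequality. The second follows from Definition~\ref{def}, since $W\otimes_{R_{n+1}}R_\infty$ maps onto $\mathrm{Im}\,\Phi_\pi$.

If $H^k_\fm(S)\ne0$, then $L\ne0$, because $\pi$ acts nilpotently. The submodule $L\otimes_{R_n}R_{n+1}$ has length $p^d\ell(L)>p\,\ell(L)$, so it cannot map injectively to $W$.
\end{proof}

A Noetherian domain is a \emph{splinter} if it is a direct summand of each of its module-finite extension domains. In the application to splinters \cite[Corollary 3.8]{Sh}, we can now name the extension.

\begin{Corollary}
Let $S$ be as in Theorem~\ref{main}, with $H^k_\fm(S)\ne0$. If $S'=S\otimes_{R_n}R_{n+1}$ is a domain, then it is not a splinter.
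\end{Corollary}

\begin{proof}
Embed $S'$ over $R_{n+1}$ in $T=R^+$, which is semi-perfect. By flatness, $H^k_\fm(S')=H^k_\fm(S)\otimes_{R_n}R_{n+1}$, so some non-zero class of $H^k_\fm(S')$ vanishes in $H^k_\fm(R^+)$. Local cohomology commutes with direct limits, so this class vanishes in $H^k_\fm(S'')$ for a module-finite extension $S'\subset S''\subset R^+$. That extension cannot split.
\end{proof}

\end{document}
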